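# Real bond portfolios: Optional decomposition and super-replication under arbitrary constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the super-replication problem in bond markets for portfolios that hold finitely many bonds at each time. Discounted prices are general local martingales under some equivalent measure. Positions may be subject to any predictable constraint, convex or not, that does not tighten as wealth grows. The price process is the smallest supermartingale dominating the claim whose rate of decrease is at least an explicit function of the local characteristics. Without constraints, this price equals that given by generalized portfolios when prices are continuous or have jumps of finite rank. It can be larger otherwise. For bounded jumps at totally inaccessible times, we determine the markets in which the two prices agree with a unique arbitrage price.

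*AMS subject classifications.* Primary 60H05; secondary 60G44, 91G20, 91G30.

*Key words.* Bond markets, generalized portfolios, super-replication, optional decomposition, non-convex constraints, complete markets.

## 1. Introduction

This article is about hedging in continuous time bond markets with portfolios that can actually be held. Leaving details aside:

> *A real portfolio contains, at each time and in each state of the world, finitely many bonds and a finite amount of cash.*

The bonds that are held, and their number, may change in a predictable way.

It has been known since [2] and [3] that a bond market with a unique equivalent martingale measure (e.m.m.) need not be complete, even for measure-valued portfolios. See [19] for models with infinitely many Brownian factors. The usual remedy is to pass to limits in the semimartingale topology. The resulting *generalized portfolios* are used to obtain super-replication duality in [6] and [7], and a fundamental theorem in [4]. For continuous prices, they give a full counterpart of the finite-dimensional theory [14]. The enlargement has appeared necessary, since duality can fail for portfolios in a fixed finite set of assets [6], and for measure-valued ones (see [18] and the introduction of [7]).

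These limits need not be portfolios in any financial sense. Taflin [20] constructed bounded smooth claims whose generalized hedge requires an infinite loan at all times. He proposed studying super-replication under constraints instead.

We solve that problem for real portfolios, assuming only that an e.m.m. exists. The results are as follows.

**(a)** For arbitrary jumps and constraints, a supermartingale is a uniform limit of wealth processes with consumption if and only if its characteristics satisfy one pointwise inequality. This gives the super-replication price. For closed finite-dimensional constraints the decomposition is exact and an optimal hedge exists (Theorem 3.1).

**(b)** For convex constraints and bounded jumps, the inequality has a dual form. It involves the changes of drift given by Girsanov's theorem, and also singular jump intensities carried by the support of the jump measure (Theorem 3.2).

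**(c)** Without constraints, real portfolios achieve the generalized price of every claim if the jumps have finite rank, whatever the number of Brownian factors. For continuous prices, finitely many transactions suffice (Theorem 3.4).

**(d)** For bounded jumps at totally inaccessible times, we characterize the markets in which every bounded claim has a real super-replication price equal to its arbitrage price (Theorem 3.5). In Lévy term structure models this can fail completely, although caps and swaptions are always super-replicated at any price above their arbitrage price (Corollary 3.6).

The optional decomposition theorem for general semimartingales is due to Kramkov [15]. Föllmer and Kramkov [11] extended it to predictably convex, closed families of wealth processes. The families considered here are in general neither convex nor closed. Non-convex constraints were treated in Brownian filtrations by Peng [17] and by Heyne, Kupper and Mainberger [12]. To our knowledge, (a) is new for general semimartingales even with a single risky asset.

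Several ideas come from earlier work. Pasting almost optimal controls to approximate a value process uniformly is used in [12]. The joint characteristics of the value process and the prices are used for optional decomposition in [16]. Closedness of projected constraints appears in [5]. Our pointwise inequality is a local version, with a barrier added, of the limit of large risk aversion in exponential hedging [8].

## 2. Mathematical set-up and the market model

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},P)$ satisfy the usual conditions, with $\mathcal F_0$ trivial and $\mathcal F=\mathcal F_T$. The discounted prices form a sequence $S=(S^i)_{i\ge1}$ of càdlàg adapted processes. Let $\mathcal M$ be the set of equivalent probability measures under which every $S^i$ is a local martingale. We assume $\mathcal M\neq\emptyset$, fix $Q\in\mathcal M$, and write $E$ for expectation under $Q$.

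In a bond market the $S^i$ are the discounted Zero-Coupon Bonds with maturities in a countable dense set, kept constant after maturity. The results hold for every such set. If prices are continuous in time and depend continuously on the maturity as in [7], then $\mathcal M$ is also the set of e.m.m. for all maturities. Indeed, continuous local martingales are closed under uniform convergence in probability.

Let $\mathcal H$ be the space of real sequences $h=(h^i)_{i\geq1}$ with finite support. A predictable $\mathcal H$-valued process is *elementary* if it is bounded and involves a fixed finite set of assets. A *real portfolio* is a predictable $\mathcal H$-valued process $H$ for which there is a semimartingale $H\cdot S$, null at $0$, such that
$$1_D\cdot(H\cdot S)=(1_DH)\cdot S\quad\text{whenever $D$ is predictable and $1_DH$ is elementary.}\tag{2.1}$$
The sets $D_n=\{|H|\le n,\ H^i=0\text{ for }i>n\}$ increase to $\Omega\times[0,T]$. By dominated convergence, it suffices to check (2.1) on these sets, and $H\cdot S$ is the limit of the $(1_{D_n}H)\cdot S$. For finitely many assets this is the usual vector stochastic integral.

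Real portfolios can be pasted along increasing stopping times that are a.s. eventually equal to $T$. They can also be pasted, from a time $t$ on, along a countable $\mathcal F_t$-measurable partition. In both cases, stopping reduces the pasting to a finite sum.

A *constraint* is a family of sets $\mathcal K_t(v)\subset\mathcal H$, depending on $(\omega,t)$ and on the wealth $v\ge0$. Its graph is assumed measurable for the product of the predictable and Borel $\sigma$-fields, and
$$0\in\mathcal K_t(v)\subset\mathcal K_t(w)\qquad\text{for }v\le w .$$
Examples are a ban on short sales, a bound on the loan, a margin rule, a bound on the number of bonds held, and integer lots. The market is *unconstrained* if $\mathcal K=\mathcal H$.

An *admissible wealth process* from time $s$ is a process
$$V_t=V_s+\int_s^tH\,dS-C_t\ \ge0,\qquad H_t\in\mathcal K_t(V_{t-}),\qquad s<t\le T .\tag{2.2}$$
Here $V_s$ is integrable, $H$ is a real portfolio, and the consumption $C$ is adapted, càdlàg, increasing and null at $s$. Removing $C$ or raising $V_s$ preserves admissibility. The cash position $V_{t-}-\sum_iH^i_tS^i_{t-}$ is always finite.

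By (2.1), $H\cdot S$ is a $\sigma$-martingale. A $\sigma$-martingale bounded below by an integrable random variable is a local martingale [1]. So $V$ is a $Q$-supermartingale, and for $s=0$ it is a supermartingale under every measure in $\mathcal M$. For a discounted pay-off $X\ge0$ we therefore have
$$\pi(X):=\inf\{V_0: V\text{ admissible},\ V_T\ge X\}\ \ge\ \bar\pi(X):=\sup_{Q'\in\mathcal M}E_{Q'}[X].\tag{2.3}$$
The theory of generalized portfolios assigns the price $\bar\pi(X)$ to $X$ (Theorem 3.1 of [7]).

We now introduce the local quantities. Let $Y\geq0$ be a càdlàg $Q$-supermartingale, with Doob–Meyer decomposition $Y=Y_0+M-B$. Thus $M$ is a local martingale and $B$ is predictable, increasing and integrable. The process $Z=(Z^i)_{i\ge0}=(Y,S^1,S^2,\dots)$ takes values in a space of sequences, which is Polish for the product topology. Let $\mu$ be its jump measure and $\nu$ the compensator of $\mu$.

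As in Proposition II.2.9 of [13], there is a predictable increasing process $A$, with $A_0=0$ and $A_T\le1$, such that
$$B=\int a\,dA,\qquad [Z^{i,c},Z^{j,c}]=\int c^{ij}dA,\qquad \nu(dt,dx)=F_t(dx)\,dA_t .\tag{2.4}$$
For processes, "a.e." refers to $Q\otimes dA$. We have $F(\{0\})=0$ and $\int x_i^2\wedge|x_i|\,dF<\infty$ a.e. On $\{\Delta A>0\}$,
$$c=0,\qquad \Delta A\int dF\le1,\qquad \int x_0\,dF=-a,\qquad\int x_i\,dF=0\quad(i\ge1).\tag{2.5}$$
Changing $A$ multiplies $(a,c,F)$ by a predictable factor, which affects none of our statements. We write $\bar F$ for the jump kernel of $S$ alone.

Let $e_0,e_1,\dots$ be the unit sequences. For $\theta$ in their linear span, put $\langle\theta,x\rangle=\sum_i\theta^ix_i$. Let $g(\theta)$ be the image of $\theta$ in the Hilbert space $G_t$ obtained by completion for the form $\sum\theta^i\theta^jc^{ij}_t$. Define
$$\psi(z)=\begin{cases}e^{-z}-1+z,&z\ge-1,\\ +\infty,&z<-1,\end{cases}\qquad q_t(\theta)=\tfrac12|g(\theta)|^2+\int\psi(\langle\theta,x\rangle)F_t(dx).\tag{2.6}$$
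The *local hedging cost* of $Y$ is
$$\rho_t=\lim_{k\to\infty}\rho^k_t,\qquad\rho^k_t=\inf\Big\{\tfrac1k\,q_t\big(k(h-e_0)\big):\ h\in\mathcal K_t\big(Y_{t-}+\tfrac1k\big)\Big\}.\tag{2.7}$$
The sequence increases, since $q_t$ is convex and $q_t(0)=0$. Note that $\langle h-e_0,x\rangle$ is the jump of the hedging error of the position $h$. Note also that $\psi(kz)/k$ tends to $z$ for $z\geq0$ and to $+\infty$ for $z<0$.

We use the measurable projection and selection theorem ([9], III.44–45) in the following form. A jointly measurable set of triples $(\omega,t,h)$ has a projection that is predictable up to a null set, and it has a predictable selection a.e. on that projection. In particular, $\rho^k$ has a predictable version.

## 3. Main results

The first question is which processes can be produced by real portfolios, up to an arbitrarily small error. The second is when the error can be removed. For the latter, let $\Lambda_t(h)=(g(h),\langle h,\cdot\rangle)\in G_t\times L^0(F_t)$ be the exposure of the position $h$, and consider:

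**(P$_1$)** For a.e. $(\omega,t)$, the sets $\Lambda_t(\mathcal K_t(v))$, $v\ge0$, lie in a common finite-dimensional space, and
$$\Lambda_t(\mathcal K_t(v))=\bigcap_{w>v}\overline{\Lambda_t(\mathcal K_t(w))}.$$

For finitely many assets and $\mathcal K$ independent of $v$, this holds if $\mathcal K$ is compact. It also holds if $\mathcal K$ is closed and the assets are not redundant.

**Theorem 3.1.** *Let $\mathcal K$ be any constraint.*

**A.** *For a nonnegative càdlàg $Q$-supermartingale $Y$, the following are equivalent.*

1. *For every $\varepsilon>0$ there is an admissible wealth process $V$ with $Y\le V\le Y+\varepsilon$ on $[0,T]$.*
2. *For every $t$ in some dense subset of $[0,T]$ and every $\varepsilon>0$, there is an admissible wealth process $V$ from time $t$ with $V_t\le Y_t+\varepsilon$ and $V\ge Y$ on $[t,T]$.*
3. *$\rho\le a$ a.e.*

*We then call $Y$ realizable.*

**B.** *If $\pi(X)<\infty$, there is a smallest realizable $Y$ with $Y_T\ge X$, and $\pi(X)=Y_0$.*

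**C.** *Under* (P$_1$), *every realizable $Y$ is itself an admissible wealth process. In particular, the infimum in* (2.3) *is attained whenever it is finite.*

We say that $Z^i$ has *bounded jumps* if $x_i$ is $F_t$-essentially bounded for a.e. $(\omega,t)$. This holds if $Z^i$ is locally bounded. If all coordinates have bounded jumps, then $\operatorname{supp}F_t$ is compact and $x_i\in L^2(F_t)$.

In that case, a *tilt* at $(\omega,t)$ is a triple $\ell=(\lambda,\varphi,m)$ such that $\lambda\in G_t$, $\varphi\in L^2(F_t)$, $\varphi\ge-1$, and $m$ is a finite positive measure on $\operatorname{supp}F_t$. We put
$$\ell(\theta)=(\lambda,g(\theta))+\int\langle\theta,x\rangle\,(\varphi\,dF_t+dm).$$
This is the change of drift when the continuous part is shifted by $\lambda$ and the jump intensity becomes $(1+\varphi)F_t+m$. Girsanov's theorem only produces tilts with $m\ll F_t$.

**Theorem 3.2.** *If $Y$ and the $S^i$ have bounded jumps and the sets $\mathcal K_t(v)$ are convex, then a.e.*
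$$\rho_t=\sup_\ell\Big(\ell(e_0)-\lim_{k\to\infty}\ \sup_{h\in\mathcal K_t(Y_{t-}+1/k)}\ell(h)\Big).\tag{3.1}$$
*In an unconstrained market, $\rho_t$ is the supremum of $\ell(e_0)$ over the tilts with $\ell(e_i)=0$ for all $i\ge1$.*

**Remark 3.3.** For continuous $S$, the cost can be read from (2.7) for any constraint. It is infinite unless $x_0\le0$ $F_t$-a.e. and $g(e_0)$ lies in the closure of $g(\mathcal K_t(w))$ for all $w>Y_{t-}$. When these conditions hold, it equals $\int|x_0|\,dF_t$.

From here to the end of this section, the market is unconstrained. We ask when $\pi=\bar\pi$, and introduce:

**(P$_2$)** For a.e. $(\omega,t)$, the coordinates $x_i$, $i\geq1$, span a finite-dimensional subspace of $L^0(\bar F_t)$.

The dimension need not be bounded, and nothing is required of the continuous parts. The condition covers all continuous models and all jump-diffusions with finitely many marks.

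**Theorem 3.4.** *Let the market be unconstrained and let $X\ge0$.*

**A.** *Under* (P$_2$), *$\pi(X)=\bar\pi(X)$.*

**B.** *Let the $S^i$ be continuous and let $\varepsilon>0$. The gain of any real or generalized portfolio is within $\varepsilon$, uniformly in $(\omega,t)$, of the gain of a portfolio that a.s. makes finitely many transactions in finitely many assets. Such portfolios therefore super-replicate $X$ from any capital larger than $\bar\pi(X)$.*

**C.** *In every market,*
$$\pi(X)=\inf_n\ \sup_{Q'\in\mathcal M_n}E_{Q'}[X].$$
*Here $n$ runs over the predictable processes with positive integer values, and $\mathcal M_n$ is the set of e.m.m. for the processes $1_{\{n\ge i\}}\cdot S^i$, $i\geq 1$.*

In the model of [20], prices are continuous and $\mathcal M=\{Q\}$. So the claims whose exact hedge requires an infinite loan are super-replicated, at an arbitrarily small extra cost, by finitely many ordinary bond transactions.

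We next consider completeness. Tilts of $S$ alone are defined as above, using $\bar F_t$ and the closed span of the $g(e_i)$, $i\ge1$. We need two properties, each for a.e. $(\omega,t)$:

**(P$_3$)** Every tilt of $S$ with $\ell(e_i)=0$ for all $i\geq1$ satisfies $\lambda=0$, and $\varphi\bar F_t+m=0$ outside the origin.

**(P$_4$)** $\bar F_t$ is *discrete*: it is carried by the isolated points of its support, and the masses of its atoms are bounded away from zero in some neighbourhood of the origin.

For a function $y$, let $y^*(x)$ be the infimum, over the neighbourhoods $O$ of $x$, of the $\bar F_t$-essential supremum of $y$ on $O$. The function $y^*$ is upper semicontinuous, equals $-\infty$ off the support, and satisfies $y^*\ge y$ $\bar F_t$-a.e.

**Theorem 3.5.** *Let the market be unconstrained, and let the $S^i$ be quasi-left-continuous with bounded jumps.*

**A.** *Assume $\mathcal M=\{Q\}$ and* (P$_3$). *Let $Y\ge0$ be a martingale with bounded jumps. Then $\Delta Y_t=y_t(\Delta S_t)$ for a predictable function $y$ vanishing at the origin, and*
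$$\rho_t=\int(y_t^*-y_t)\,d\bar F_t\ \text{ if }y^*_t(0)\le0,\qquad\rho_t=\infty\ \text{ otherwise}.\tag{3.2}$$
*Moreover, $\pi(Y_T)=E[Y_T]$ if and only if this cost vanishes a.e.*

**B.** *We have $\pi(X)=E[X]$ for all bounded $X\ge0$ if and only if $\mathcal M=\{Q\}$ and* (P$_3$) *and* (P$_4$) *hold.*

Formula (3.2) is the difference between an upper Riemann integral and a Lebesgue integral over the jump sizes.

We apply it to the Lévy term structure model of [10]. Let the filtration be generated by a real $Q$-Lévy process $L$, with cumulant function $\chi$ and compactly supported Lévy measure $\Pi$. For rational $u>0$, let
$$S^u_t=S^u_0\exp\Big(\int_0^t\Sigma(s,u)\,dL_s-\int_0^t\chi(\Sigma(s,u))\,ds\Big),\qquad S^u_0>0.$$
Here $\Sigma$ is deterministic and continuous, and no function $\Sigma(s,\cdot)$ is constant.

**Corollary 3.6.** *In this model $\mathcal M=\{Q\}$, and the following hold.*

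1. *$\pi(X)=E[X]$ if $X\geq0$ is a continuous function, of polynomial growth, of finitely many prices $S^{u_j}_{t_j}$. This covers caps, floors and swaptions.*
2. *$\pi(X)=E[X]$ for all bounded $X\ge0$ if and only if $\Pi$ is discrete.*
3. *If $\Pi$ is infinite and has no atoms, then for every $\varepsilon>0$ there is an indicator $X$ with $E[X]<\varepsilon$ and $\pi(X)=1$.*

**Remark 3.7.**

1. The error $\varepsilon$ in Theorem 3.1 cannot be removed in general, by the noncompleteness results of [19].
2. For incomplete markets without (P$_2$), Theorem 3.1 decides claim by claim whether the generalized price process is realizable. We do not give a necessary and sufficient condition on $S$ alone in that case.

## 4. Proofs

For a real portfolio $H$, put $R=H\cdot S-(Y-Y_0)$ and $\theta=H-e_0$. By (2.1), $\Delta R=\langle\theta,\Delta Z\rangle$ and $[R^c,R^c]=\int|g(\theta)|^2dA$. If $H\cdot S$ is a local martingale, then so is $R-B$. On a stochastic interval where $k\Delta R\ge-1$, Itô's formula gives
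$$d(e^{-kR})=-ke^{-kR_-}dR+dJ,\qquad J\text{ increasing with compensator }\int e^{-kR_-}q(k\theta)\,dA.\tag{4.1}$$

**Lemma 4.1.** *Let $H$ be predictable and $\mathcal H$-valued, with $E\int_0^Tq(k(H-e_0))\,dA<\infty$ for some $k\geq1$. Then $H$ is a real portfolio, $H\cdot S$ is a local martingale, and $\Delta R\ge-1/k$.*

*Proof.* Put $r=\langle\theta,x\rangle$. For predictable $D\subset D_n$, the local martingale $N^D=(1_DH)\cdot S-1_D\cdot M$ has jumps $1_D(\langle\theta,\Delta Z\rangle-\Delta B)$. Separating small and large jumps gives
$$E[N^D,N^D]_T^{1/2}\le\Big(E\int_D\Big(|g(\theta)|^2+\int_{|r|\le1}r^2dF\Big)dA\Big)^{1/2}+E\int_D\Big(a+\int_{|r|>1}|r|\,dF\Big)dA.$$
Since $\psi(z)$ dominates a positive multiple of $z^2\wedge|z|$, both integrands are integrable over all of $\Omega\times[0,T]$. By Davis's inequality, $N^{D_n}$ converges in the martingale space $H^1$ to some $N$. Then $H\cdot S=N+M$ satisfies (2.1). Finally, $F(kr<-1)=0$ a.e., so $k\Delta R\geq-1$. ∎

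For $k\ge1$, let $\psi_k$ be the $C^1$ function that equals $e^{-z}-1+z$ on $[-k,\infty[$ and is affine on $]-\infty,-k]$. It is convex, and $\psi_1\le\psi_k\le\psi$. Moreover,
$$1-e^k\le\psi_k'<1,\qquad(\psi'_k)^2\le b_k\psi_k,\qquad\psi_k(z)\le b_k(z^2\wedge|z|)$$
for some constant $b_k$. Let $q^k$ be defined as $q$, with $\psi_k$ in place of $\psi$. It is finite, convex and $C^1$ on finite-dimensional subspaces.

**Lemma 4.2.** *Fix $(\omega,t)$. Let $h_k\in\mathcal H$ satisfy $q^k(k(h_k-e_0))\le ka+1$ for all $k$. Suppose the functions $f_k=\langle h_k,\cdot\rangle$ lie in a finite-dimensional subspace $\mathcal L$ of $L^0(F)$. Then $g(h_k)\to g(e_0)$, and a subsequence of $(f_k)$ converges in $\mathcal L$ to a function $f$ with*
$$f\ge x_0\quad F\text{-a.e.},\qquad\int(f-x_0)\,dF\le a .\tag{4.2}$$

*Proof.* The first assertion follows from $k^2|g(h_k-e_0)|^2\le2(ka+1)$.

By convexity, $\psi_k(kz)/k\ge\psi_1(z)$, so $\int\psi_1(f_k-x_0)\,dF\le a+1$. Suppose $\|f_k\|\to\infty$ along a subsequence. Along a further subsequence, $f_k/\|f_k\|$ has a nonzero limit. Then $|f_k-x_0|\to\infty$ on a set of positive measure, which contradicts Fatou's lemma. So a subsequence converges to some $f\in\mathcal L$, and it converges $F$-a.e.

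If $z_k\to z$, then $\liminf\psi_k(kz_k)/k$ is at least $z$ when $z\ge0$, and is $+\infty$ when $z<0$. Fatou's lemma gives (4.2). ∎

### Proof of Theorem 3.1

**A.** It is clear that 1 implies 2.

*2 implies 3.* Fix $k$, stopping times $\sigma\le\tau$, and numbers $0<\varepsilon<\eta\le1/k$. Put $\varepsilon_j=2^{-j}\varepsilon$ and $\tau_0=\sigma$. We cover $]\sigma,\tau]$ by short waiting intervals and by intervals on which a super-hedge stays within $\eta$ of $Y$.

Given $\tau_{j-1}$, choose a stopping time $\sigma_j'\ge\tau_{j-1}$ with finitely many values, each in the dense set or equal to $T$, such that
$$E[A_{\sigma'_j}-A_{\tau_{j-1}}]\le\varepsilon_j.$$
This is possible because $A$ is bounded and right-continuous. By 2, there is an admissible $V^j\ge Y$ without consumption, starting at time $\sigma_j'$ from $Y_{\sigma_j'}+\varepsilon_j$. Let $H^j$ be its portfolio and let $U^j=V^j-Y\ge0$. Put
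$$\sigma_j=\sigma_j'\wedge\tau,\qquad\tau_j=\inf\{t\ge\sigma'_j:U^j_t\ge\eta\}\wedge\tau .$$
After $\sigma'_j$, the process $U^j-B$ is a local martingale. Localization and Fatou's lemma give
$$\eta\,Q(\tau_j<\tau)\le\varepsilon_j+E[B_{\tau_j}-B_{\sigma_j}].$$
The right-hand side is summable in $j$. Hence $\tau_j=\tau$ for large $j$, a.s.

On $]\sigma_j,\tau_j]$ we have $U^j_-\le\eta\le1/k$. Therefore $k\Delta U^j\ge-1$ and $H^j\in\mathcal K(Y_-+1/k)$ there. Consequently $q(k(H^j-e_0))\ge k\rho^k$ a.e. on this interval. Apply (4.1) to $U^j$ and use $0<e^{-kU^j}\le1$. After localization and monotone convergence,
$$ke^{-k\eta}\,E\int_{\sigma_j}^{\tau_j}\rho^k\,dA\le1-e^{-k\varepsilon_j}+kE[B_{\tau_j}-B_{\sigma_j}].$$
The waiting intervals $]\tau_{j-1},\sigma_j]$ have total measure at most $\varepsilon$. Summing over $j$, we obtain for every $b>0$
$$E\int_\sigma^\tau(\rho^k\wedge b)\,dA\le b\varepsilon+e^{k\eta}\big(\varepsilon+E[B_\tau-B_\sigma]\big).$$
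Let $\varepsilon\to0$, then $\eta\to0$, then $b\to\infty$. This gives
$$E\int_\sigma^\tau\rho^kdA\le E\int_\sigma^\tau a\,dA.$$
Finite disjoint unions of intervals $]\sigma,\tau]$ form an algebra generating the predictable $\sigma$-field on $]0,T]$. So $\rho^k\le a$ a.e. for every $k$, which is 3.

*3 implies 1.* We first prove:

$(*)$ For every stopping time $\sigma$ and every $\varepsilon>0$, there is an admissible $V\ge Y$ without consumption, starting at time $\sigma$ from $Y_\sigma+\varepsilon$.

Put $\varepsilon_j=2^{-j-2}\varepsilon$. Choose $k_j$ with $1/k_j\le\varepsilon_j$ and $e^{-k_j\varepsilon_j}\le2^{-j-1}$. Since $\rho^{k_j}\le a$, we can select a predictable $H^j\in\mathcal K(Y_-+1/k_j)$ with
$$q(k_j(H^j-e_0))\le k_ja+2^{-j-1}\quad\text{a.e.}$$
On the exceptional null set we take $H^j=0$. Lemma 4.1 applies to $H^j$. Let $R^j$ be its hedging error, and define $\sigma_0=\sigma$ and
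$$\sigma_j=\inf\{t\ge\sigma_{j-1}:R^j_t-R^j_{\sigma_{j-1}}\le-\varepsilon_j\}\wedge T .$$

Consider $W=\exp(-k_j(R^j-R^j_{\sigma_{j-1}}))$. On $]\sigma_{j-1},\sigma_j]$ we have $W_-\le e^{k_j\varepsilon_j}$. By (4.1), the drift of $W$ there is at most $2^{-j-1}W_-\,dA$. Also $W_{\sigma_j}\ge e^{k_j\varepsilon_j}$ on $\{\sigma_j<T\}$. Since $A_T\le1$,
$$e^{k_j\varepsilon_j}Q(\sigma_j<T)\le1+2^{-j-1}e^{k_j\varepsilon_j}.$$
Thus $Q(\sigma_j<T)\le2^{-j}$, and $\sigma_j=T$ for large $j$, a.s.

It follows that $H=\sum_jH^j1_{]\sigma_{j-1},\sigma_j]}$ is a real portfolio. During the $j$th interval, its error never falls more than $\varepsilon_j+1/k_j\le2\varepsilon_j$ below its level at $\sigma_{j-1}$. Hence
$$V=Y_\sigma+\varepsilon+\int_\sigma^\cdot H\,dS\ \ge\ Y+\varepsilon/2.$$
In particular $V_-\ge Y_-+1/k_j$ for all $j$, so the constraint is respected. This proves $(*)$.

Now let $\tau_0=0$. Given $\tau_{j-1}$, let $V^j$ be given by $(*)$, starting at $\tau_{j-1}$ with surplus $\varepsilon/2$. Put
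$$\tau_j=\inf\{t\geq\tau_{j-1}:V^j_t-Y_t\ge\varepsilon\}\wedge T,\qquad\xi_j=V^j_{\tau_j}-Y_{\tau_j}-\varepsilon/2 .$$
As above, $E[\xi_j]\le E[B_{\tau_j}-B_{\tau_{j-1}}]$. On the other hand,
$$\xi_j\ge\tfrac\varepsilon2\big(1_{\{\tau_j<T\}}-1_{\{\tau_{j-1}<T=\tau_j\}}\big).$$
Summing gives $\sum_jQ(\tau_j<T)<\infty$. We may therefore paste the $V^j$, consuming $\xi_j^+$ at time $\tau_j$. The result is admissible and lies between $Y$ and $Y+\varepsilon$.

**B.** Let $\mathcal Y$ be the set of realizable $Y$ with $Y_T\ge X$. It contains every admissible wealth process that super-replicates $X$. It is stable under minima: to verify A.2 for a minimum, follow the hedge of whichever process is smaller at time $t$.

Choose a decreasing sequence $Y^n\in\mathcal Y$ such that $E[Y^n_s]\to\inf_{Y'\in\mathcal Y}E[Y'_s]$ for all rational $s$ and for $s=T$. Its limit $\tilde Y$ is a supermartingale. By stability under minima, $\tilde Y_s\le Y'_s$ a.s. for these $s$ and every $Y'\in\mathcal Y$.

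Let $Y$ be the right limit of $\tilde Y$ along the rationals, with $Y_T=\tilde Y_T$. Then $Y$ is a càdlàg supermartingale, $Y_T\geq X$, and $Y\le Y'$ for all $Y'\in\mathcal Y$. Moreover $Y_t=\tilde Y_t$ a.s. for all but countably many $t$.

Fix such a $t$ and $\varepsilon>0$. Partition $\Omega$ according to the first $n$ with $Y^n_t\le Y_t+\varepsilon$. On the $n$th set, use a super-hedge of $Y^n$ from time $t$, with capital $Y_t+2\varepsilon$. The pasted wealth dominates $Y$. So $Y$ satisfies A.2 and is the smallest element of $\mathcal Y$. Minimality gives $Y_0\le\pi(X)$, and A.1 gives the reverse inequality.

**C.** Let $Y$ be realizable. At a.e. $(\omega,t)$, choose $h_k\in\mathcal K(Y_-+1/k)$ with $q(k(h_k-e_0))\le ka+1$. By Lemma 4.2, a subsequence of $\Lambda(h_k)$ converges to $(g(e_0),f)$, with $f$ as in (4.2). By (P$_1$), this limit belongs to $\Lambda(\mathcal K(Y_-))$.

We can therefore select a predictable $H\in\mathcal K(Y_-)$ such that, a.e.,
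$$g(H-e_0)=0,\qquad r:=\langle H-e_0,x\rangle\ge0\quad F\text{-a.e.},\qquad\int r\,dF\le a.$$
Since $\psi(z)\le z$ for $z\geq0$, Lemma 4.1 applies with $k=1$.

The process $J=\sum\Delta R$ is increasing, with compensator $\tilde J=\int(\int r\,dF)\,dA$, and $B-\tilde J$ is increasing. By (2.5), $\Delta\tilde J=\Delta B$. So the purely discontinuous local martingales $R-B$ and $J-\tilde J$ have the same jumps, and they coincide. Hence $R=J+(B-\tilde J)$ is increasing, and $Y=Y_0+H\cdot S-R$ is admissible. ∎

### Proof of Theorem 3.2

Fix $(\omega,t)$ and write $\mathcal K^k=\mathcal K_t(Y_{t-}+1/k)$. Let $\ell$ be a tilt, let $h\in\mathcal K^k$, and put $\theta=h-e_0$. Suppose $q(k\theta)<\infty$. By continuity, $\langle\theta,x\rangle\ge-1/k$ on $\operatorname{supp}F$. For $\varphi\geq-1$ we have
$$-z\varphi\le\psi(z)+(1+\varphi)\log(1+\varphi)-\varphi\le\psi(z)+\varphi^2.$$
Therefore
$$\ell(e_0)-\ell(h)\le\frac1k\,q(k\theta)+\frac1k\Big(\frac12|\lambda|^2+\int\varphi^2dF+\int dm\Big).$$
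Taking the infimum over $h$ and letting $k\to\infty$ shows that $\rho$ is at least the right-hand side of (3.1).

Conversely, let $\alpha<\rho^k$ be a real number. In $G\times L^2(F)\times C(\operatorname{supp}F)\times\mathbb R$, consider the open convex set
$$\mathcal O=\Big\{(\gamma,u,w,s):\ w>-\tfrac1k,\ \ s>\tfrac k2|\gamma|^2+\tfrac1k\int\psi_1(ku)\,dF\Big\}.$$
Since $\psi_1=\psi$ on $[-1,\infty[$, it does not meet the convex set
$$\mathcal A=\{(g(\theta),\langle\theta,\cdot\rangle,\langle\theta,\cdot\rangle,\alpha):\ \theta\in\mathcal K^k-e_0\}.$$
By the Hahn–Banach theorem, there are a number $d$ and a functional
$$(\lambda,\gamma)+\int u\varphi\,dF+\int w\,dm+\beta s$$
that is $>d$ on $\mathcal O$ and $\le d$ on $\mathcal A$.

The points $(0,0,0,s)$, $s>0$, belong to $\mathcal O$. So $\beta\ge0$ and $d\le0$, and $d<0$ if $\beta=0$. Increasing $w$ shows that $m\ge0$. For $0\le u\in L^1\cap L^2$ and $b>0$, the point $(0,bu,0,1+b\int u\,dF)$ belongs to $\mathcal O$. Letting $b\to\infty$ gives $\varphi\ge-\beta$.

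The inequality on $\mathcal A$ reads
$$\ell(e_0)-\sup_{h\in\mathcal K^k}\ell(h)\ge\beta\alpha-d .$$
If $\beta>0$, division by $\beta$ gives a tilt for which the left-hand side is at least $\alpha$. If $\beta=0$, every positive multiple of $\ell$ is a tilt, and a large multiple has the same property. Since $\mathcal K^k$ decreases with $k$, this proves (3.1). ∎

The next lemma connects the local cost with martingale measures. It involves $q^k$, which has no barrier.

**Lemma 4.3.** *Let $Y\ge0$ be a càdlàg supermartingale under every measure in $\mathcal M$. Then for every $k$,*
$$\inf_{h\in\mathcal H}q^k(k(h-e_0))\le ka\quad\text{a.e.}$$

*Proof.* Suppose not. Then there are $\delta,b>0$ and a predictable set $D$ of positive measure on which the infimum exceeds $k(a+\delta)$ and $a+q^k(-ke_0)\le b$.

The convex function $q^k$ is constant along the directions in the kernel of $\Lambda$, and tends to infinity along the others. It therefore attains its minimum on $k(\operatorname{span}(e_1,\dots,e_n)-e_0)$. Select a predictable minimizer $\theta^n$, and put
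$$N^n=-(1_D\theta^n)\cdot Z^c,\qquad\varphi^n=-1_D\,\psi_k'(\langle\theta^n,x\rangle).$$
For a continuous local martingale $N$ and a bounded predictable $\varphi\in L^2(\nu)$, write
$$\ell_i(N,\varphi)=\frac{d[N,Z^{i,c}]}{dA}+\int x_i\varphi\,dF .$$
On $D$ we have $\ell_i(N^n,\varphi^n)=-\partial_iq^k(\theta^n)$, which vanishes for $1\le i\le n$. By convexity and $q^k(0)=0$,
$$k\,\ell_0(N^n,\varphi^n)=\sum_i\theta^{n,i}\,\partial_iq^k(\theta^n)\ge q^k(\theta^n)\ge k(a+\delta)\quad\text{on }D.$$

Since $q^k(\theta^n)\le b$ on $D$, the pairs $(N^n,\varphi^n)$ are bounded in the product of the martingale space $H^2$ and $L^2(\nu)$. Also $-1\le\varphi^n\le e^k$. A subsequence converges weakly to a pair $(N,\varphi)$ carried by $D$, with $N$ continuous and $-1\le\varphi\le e^k$. The $\varphi^n$ also converge weak-$*$ in $L^\infty(\nu)$ along this subsequence.

We pass to the limit on predictable sets where $c^{ii}+\int x_i^2\wedge|x_i|\,dF$ is bounded. Writing $\ell_i=\ell_i(N,\varphi)$, we obtain
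$$\ell_i=0\quad(i\ge1),\qquad\ell_0\ge a+\delta\ \text{ on }D .$$

Choose $\kappa\in\,]0,1[$ with $\kappa(a+\delta)>a$ on $D$, which is possible as $a\le b$ there. Put
$$\hat\varphi=\Delta A\int\varphi\,dF\in[-1,e^k],\qquad\gamma=\frac{\kappa}{1+\kappa\hat\varphi},\qquad \tilde N=\kappa N+(\gamma\varphi)*(\mu-\nu).$$
With the convention $\varphi(0)=0$,
$$1+\Delta\tilde N=\frac{1+\kappa\varphi(\Delta Z)}{1+\kappa\hat\varphi},$$
which is bounded and bounded away from zero. By (2.5), the compensator of $[\tilde N,S^i]$ is $\int\gamma\ell_i\,dA=0$, and that of $[\tilde N,Y]$ is $\int\gamma(\ell_0+\hat\varphi a)\,dA$.

Take a stopping time $\tau$ such that $\mathcal E(\tilde N)^\tau$ is a martingale and $D\cap\,]0,\tau]$ has positive measure. By Girsanov's theorem, $Q'=\mathcal E(\tilde N)_\tau\,Q$ belongs to $\mathcal M$. On $D\cap\,]0,\tau]$, the $Q'$-drift of $Y$ is
$$-a+\gamma(\ell_0+\hat\varphi a)=\frac{\kappa\ell_0-a}{1+\kappa\hat\varphi}>0 .$$
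This contradicts the supermartingale property under $Q'$. ∎

### Proof of Theorem 3.4

**A.** We may assume $\bar\pi(X)<\infty$. The process $\operatorname{ess\,sup}_{Q'\in\mathcal M}E_{Q'}[X\mid\mathcal F_t]$ has a càdlàg version $Y$ that is a supermartingale under every $Q'\in\mathcal M$. This is Proposition 4.2 of [15]. Its proof uses only the stability of $\mathcal M$ under pasting of densities, and so does not depend on the number of assets. Since $Y_0=\bar\pi(X)$ and $Y_T=X$, it suffices to show that $\rho\le a$ a.e.

Fix $(\omega,t)$, and let $\mathcal L$ be the span of the $x_i$, $i\geq1$, in $L^0(F)$. It is finite-dimensional by (P$_2$). Lemmas 4.3 and 4.2 give a sequence $h_j$ with $g(h_j)\to g(e_0)$ and $f_j=\langle h_j,\cdot\rangle\to f$ in $\mathcal L$, where $f$ satisfies (4.2).

Let $I:\mathcal L\to\mathcal H$ be a linear right inverse of $h\mapsto\langle h,\cdot\rangle$, and put $h'_j=h_j+I(f-f_j)$. Then $\langle h'_j,\cdot\rangle=f$ $F$-a.e., and $g(h'_j)\to g(e_0)$ because $\mathcal L$ is finite-dimensional. For fixed $k$,
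$$\rho^k\le\tfrac k2|g(h'_j-e_0)|^2+\int(f-x_0)\,dF .$$
Letting $j\to\infty$ gives $\rho^k\le a$.

**B.** A real or generalized gain $W$ is a limit of elementary integrals, uniformly in probability. It is therefore continuous. It is also such a limit of gains of step portfolios, each with finitely many trading dates and assets.

Put $\varepsilon_j=2^{-j}\varepsilon$ and choose step gains $W^j$ with $Q(\sup_t|W^j_t-W_t|\ge\varepsilon_j/2)\le2^{-j}$. Let $\sigma_0=0$. Let $\sigma_j$ be the first time after $\sigma_{j-1}$ at which $W^j-W$ has moved by $\varepsilon_j$ from its value at $\sigma_{j-1}$, or $T$ if there is no such time. Then $Q(\sigma_j<T)\le2^{-j}$.

Use the $j$th step portfolio on $]\sigma_{j-1},\sigma_j]$. Almost surely only finitely many of them are used. By continuity, the total error is at most $\sum_j\varepsilon_j=\varepsilon$. The last assertion follows from A.

**C.** For each $n$, the market $(1_{\{n\ge i\}}\cdot S^i)_{i\geq1}$ satisfies (P$_2$), and its gains are gains of real portfolios in $S$. Conversely, a real portfolio $H$ in $S$ is a real portfolio in this market when $n$ is the largest index used by $H$ (or $1$ where $H=0$). It remains to apply A. ∎

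### Proof of Theorem 3.5

**A.** Here $a=0$. By Lemma 4.3 with $k=1$, we can select predictable $h_n$ with $q^1(h_n-e_0)\le2^{-n}$ a.e. Then $g(h_n)\to g(e_0)$, and $\langle h_n,x\rangle\to x_0$ $F$-a.e. Let $y$ be the limit of $\langle h_n,\cdot\rangle$ where it exists, and zero elsewhere. Thus $\Delta Y=y(\Delta S)$, and $G$ is the closed span of the $g(e_i)$, $i\geq1$.

Below, $x$ denotes the coordinates of $S$ only. The measure $F$ is the image of $\bar F$ under $x\mapsto(y(x),x)$. For $x\in\operatorname{supp}\bar F$, the definition of $y^*$ gives
$$y^*(x)=\max\{x_0:(x_0,x)\in\operatorname{supp}F\}.$$

We apply Theorem 3.2. If $y^*(0)>0$, the tilts with $\lambda=0$, $\varphi=0$ and $m$ a multiple of the unit mass at $(y^*(0),0)$ give $\rho=\infty$.

Next let $\bar F(O)<\infty$. Take $\lambda=0$ and $\varphi=-1_O$, and let $m$ be the image of $1_O\bar F$ under $x\mapsto(y^*(x),x)$. This tilt vanishes on the $e_i$, $i\ge1$, and $\ell(e_0)=\int_O(y^*-y)\,d\bar F$. Hence $\rho\ge\int(y^*-y)\,d\bar F$.

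Conversely, assume $y^*(0)\le0$, and let $\ell$ be a tilt vanishing on the $e_i$, $i\geq1$. Let $\bar m$ be the $x$-marginal of $m$, with the origin removed. By (P$_3$), $\lambda=0$ and $\bar m=-\varphi\bar F\le\bar F$. Therefore
$$\ell(e_0)=-\int y\,d\bar m+\int x_0\,dm\le\int(y^*-y)\,d\bar m\le\int(y^*-y)\,d\bar F .$$
This proves (3.2).

If $\rho=0$ a.e., then $Y$ is realizable and $\pi(Y_T)=Y_0$. Conversely, suppose $\pi(Y_T)=Y_0$. The process given by Theorem 3.1.B is a supermartingale that dominates the martingale $Y$ and has the same initial value. So it equals $Y$, and $\rho=0$ a.e. This last equivalence holds for every nonnegative martingale and uses neither $\mathcal M=\{Q\}$ nor (P$_3$).

**B.** Assume the three conditions, and let $Y_t=E[X\mid\mathcal F_t]$ for a bounded $X\geq0$. At an isolated atom, $y^*=y$. Since $y\in L^2(\bar F)$, property (P$_4$) implies that for each $\delta>0$ only finitely many atoms in a fixed neighbourhood of the origin satisfy $y>\delta$. Hence $y^*(0)\le0$, and A gives $\pi(X)=E[X]$.

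Conversely, assume $\pi(X)=E[X]$ for all bounded $X\geq0$. By (2.3), $\mathcal M=\{Q\}$.

Let $y$ be a bounded predictable function with $y(0)=0$ and $\int_0^T\!\int y^2\,d\bar F\,dA<\infty$ a.s. Let $Y$ be its integral with respect to the compensated jump measure of $S$. By quasi-left-continuity, $\Delta Y=y(\Delta S)$. After stopping and adding a constant, $Y$ is a bounded nonnegative martingale. So its local cost vanishes a.e., and the same holds for $-y$.

To prove (P$_3$), choose a countable family of bounded continuous functions $y$, each vanishing near the origin. Choose it so that it determines the signed measures on the complement of the origin that are finite outside each neighbourhood of the origin. For such $y$, the support of $F$ is the graph of $y$ over $\operatorname{supp}\bar F$. So every tilt of $S$ lifts to a tilt of $Z$.

If the tilt vanishes on the $e_i$, $i\geq 1$, Theorem 3.2 applied to $\pm y$ gives
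$$\int y\,(\varphi\,d\bar F+dm)=0.$$
Hence $\varphi\bar F+m=0$ outside the origin. Then $(\lambda,g(e_i))=0$ for all $i\geq1$, so $\lambda=0$. Part A is now available.

To prove (P$_4$), let $\Gamma$ be the set of points each of whose neighbourhoods contains open sets of arbitrarily small positive $\bar F$-measure. Since $\bar F$ is finite near every nonzero point, the nonzero points of $\Gamma$ are exactly the nonzero non-isolated points of $\operatorname{supp}\bar F$. It therefore suffices to show that $\bar F(\Gamma)=0$ and $0\notin\Gamma$.

Let $(O_j)_{j\geq1}$ be a countable base of open sets, and let $\eta>0$ be rational. Let $l(j)$ be the first $l$, if there is one, such that
$$O_l\subset O_j\qquad\text{and}\qquad0<\bar F(O_l)\le2^{-j}\eta.$$
The set $O=\bigcup_jO_{l(j)}$ depends predictably on $(\omega,t)$, and $\bar F(O)\le\eta$.

Take $y=1_{O\setminus\{0\}}$. For every $O_j$ that meets $\Gamma$, the index $l(j)$ is defined. So $y^*=1$ on $\Gamma$. The cost (3.2) vanishes, which forces $0\notin\Gamma$ and $\bar F(\Gamma\setminus O)=0$. Thus $\bar F(\Gamma)\le\eta$, and we let $\eta\to0$. ∎

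### Proof of Corollary 3.6

We use time as the clock, up to normalization. The kernel $\bar F_t$ is the image of $\Pi$ under
$$J_t(z)=\big(S^u_{t-}(e^{\Sigma(t,u)z}-1)\big)_u .$$
This map is a homeomorphism of the compact set $\operatorname{supp}\Pi\cup\{0\}$ onto its image, and it fixes the origin.

Consider a tilt vanishing on all assets. It gives a number $\lambda'$, which is $\lambda$ times the Brownian coefficient of $L$, and a signed measure $\zeta=\varphi\Pi+m$ on $\mathbb R\setminus\{0\}$ with $\int|z|\,d|\zeta|<\infty$. They satisfy
$$\lambda's+\int(e^{sz}-1)\,\zeta(dz)=0$$
for all $s=\Sigma(t,u)$. These values are dense in an interval, and the left-hand side is an entire function of $s$. So it vanishes identically. Differentiating twice gives $\zeta=0$, and then $\lambda'=0$. This proves (P$_3$).

Under $Q'\in\mathcal M$, Girsanov's theorem changes the characteristics of $L$ by a pair $(\lambda,\varphi)$ with $\varphi\geq-1$ and $\int\varphi^2\wedge|\varphi|\,d\Pi<\infty$. The triple $(\lambda,\varphi1_{\{\varphi\le1\}},\varphi1_{\{\varphi>1\}}\Pi)$ is a tilt vanishing on all assets. By (P$_3$), the characteristics of $L$ are unchanged. Hence $Q'=Q$, as was shown in [10]. Statement 2 now follows from Theorem 3.5.B.

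For 1, the process $\Xi_t=(\log S^{u_j}_{t\wedge t_j})_j$ is stochastically continuous, with independent increments and all exponential moments. So $E[X\mid\mathcal F_t]=U(t,\Xi_t)$ for a continuous function $U$. The jump of this martingale is a continuous function of $\Delta L_t$ that vanishes at zero. Therefore the cost (3.2) is zero.

For 3, choose an open set $O\subset\mathbb R\setminus\{0\}$ with $\Pi(O)<\varepsilon/T$ such that $0$ lies in the closure of $O\cap\operatorname{supp}\Pi$. Let $\tau$ be the time of the first jump of $L$ in $O$, and let $X=1_{\{\tau\le T\}}$. Then $E[X]<\varepsilon$ and $\pi(X)\le1$.

If $V$ super-replicates $X$, the supermartingale property gives $V_\tau\ge1$ on $\{\tau\le T\}$. Hence, a.e. on $]0,\tau\wedge T]$,
$$V_{t-}+\langle H_t,J_t(z)\rangle\ge1\qquad\text{for $\Pi$-a.e. }z\in O .$$
The left-hand side is continuous in $z$. Letting $z\to0$ gives $V_{t-}\ge1$. Since $\tau>0$, right-continuity at time $0$ gives $V_0\ge1$. ∎
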